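\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{ass}{Assumption}
\numberwithin{equation}{section}

\newcommand{\rd}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathcal P}
\newcommand{\W}{\mathcal W}
\newcommand{\HH}{\mathcal H}
\newcommand{\hW}{\widehat{\mathcal W}}
\newcommand{\hH}{\widehat{\mathcal H}}
\newcommand{\LL}{\mathcal L}
\newcommand{\G}{\mathcal G}
\newcommand{\CC}{\mathcal C}
\newcommand{\EVI}{\mathsf{EVI}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Fixation as a gradient flow:\\ the unconditioned Kimura and Moran dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

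\begin{abstract}
The Kimura equation creates Dirac masses on the boundary, and it was known to be a Wasserstein gradient flow only after this fixation phenomenon has been conditioned away.
We prove that the full two-allele equation, with arbitrary selection, is a gradient flow in the sense of the Evolution Variational Inequality.
The functional is the Boltzmann entropy and the metric is the Wasserstein-Shahshahani distance, both evaluated on the tail distribution function of the solution.
The absorbing Moran process has the same structure, and its distance, entropy and modulus of convexity converge to the continuous ones in the large population limit.
Under neutrality we extend the construction to any number of alleles, with convexity up to four alleles.
With selection and three or more alleles we find an obstruction, and we show that the equation is still a limit of minimizing movements.
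\end{abstract}

\tableofcontents

\section{Introduction}

The Kimura equation
\begin{equation}\label{eq:K}
\partial_t p=\partial^2_{xx}(\theta p)+\partial_x(\theta p\,U'),\qquad t>0,\ x\in[0,1],
\end{equation}
with $\theta(x)=x(1-x)$, governs the law of the frequency $x$ of an allele $\mathbb A$ competing with an allele $\mathbb B$ under genetic drift and a selection potential $U$ \cite{Ki}.
It is the large population limit of the Moran process.
Both endpoints are absorbing, so solutions develop atoms at $x=0,1$ which eventually carry all the mass.
This is \emph{fixation}, the main effect that the model is meant to describe.
Instead of boundary conditions there are two conserved quantities \cite{CS}, the total mass and the probability $u$ that $\mathbb A$ fixates:
\begin{equation}\label{eq:F}
u=\int F\,\rd p_t,\qquad F(x)=\frac{\int_0^xe^{U}}{\int_0^1e^U}.
\end{equation}

Fokker-Planck equations are gradient flows of the entropy in Wasserstein space \cite{JKO,AGS}, and reversible Markov chains are gradient flows for a discrete transport distance \cite{Ma,Mi}.
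Chalub, Monsaingeon, Ribeiro and Souza \cite{CMRS} proposed to cast the Moran and Kimura models in this form, and to understand the diffusion limit as a convergence of gradient structures.
Absorption stands in the way, because neither model is irreducible or has a usable reversible measure.
They therefore conditioned on non-fixation.
Casteras and Monsaingeon \cite{CM} proved that the conditioned Kimura equation is indeed a metric gradient flow for the Wasserstein-Shahshahani distance, and argued that \eqref{eq:K} itself is not.

Conditioning discards the atoms and requires an eigenfunction that is rarely explicit, so a structure for the original equation has remained desirable.
The bulk/interface distance of \cite{Mo} was designed for this purpose but does not produce \eqref{eq:K}, see \cite[Section 2]{CM}.
Formal variational structures underlie the numerical methods of \cite{DLWY,CCW}, and \cite{LSW} studies a modified model with dynamic boundary conditions.

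In this paper we keep the entropy and the distance, and we change the measure to which they are applied.
To a law $p$ we associate
\begin{equation}\label{eq:T}
Tp=\frac1u\,p\big((x,1]\big)\,F'(x)\,\rd x .
\end{equation}
The conservation law \eqref{eq:F} says exactly that $Tp$ is a probability measure.
For given $u$ the map $T$ is injective, and the atoms of $p$ are read off from the boundary values of the density of $Tp$.
Our results are the following.
\begin{itemize}
\item
For two alleles and any selection, the unconditioned equation is the gradient flow of the entropy of $Tp$, in the strong sense of the Evolution Variational Inequality ($\EVI$) and with an explicit modulus of convexity.
The associated minimizing movement scheme respects both conservation laws and creates the atoms.
This is Theorem~\ref{theo:main}, our main result.
\item
The absorbing Moran process is a gradient flow of the same kind.
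As the population grows, the metric spaces converge in the Gromov-Hausdorff sense, and the entropies, the optimal moduli of convexity and the flows converge too (Theorem~\ref{theo:Moran}).
This carries out the Moran-to-Kimura part of the programme of \cite{CMRS}, with no conditioning.
\item
Without selection the construction extends to any number $d$ of alleles, with the $\EVI$ when $d\le4$ (Theorem~\ref{theo:neutral}).
With selection and $d\ge3$, no such linear transform can exist for all potentials (Proposition~\ref{prop:resonance}).
The equation is nevertheless always a limit of minimizing movements, for an entropy that varies slowly with the time step (Theorem~\ref{theo:general}).
\end{itemize}

That distribution functions exchange absorption and reflection is the classical duality of Siegmund \cite{Si}.
The equation for the distribution function of \eqref{eq:K} was used numerically by Duan, Liu and Yue \cite{DLY}.
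To our knowledge it has not been used to build a Wasserstein gradient structure.
On the discrete side, the closest earlier results are the convergence of transport distances in \cite{GM,GKM}, the convergence of gradient structures in \cite{DL}, and Mielke's mesh-independent convexity in dimension one \cite{Mi}.
These concern nondegenerate diffusions, and Mielke's criterion for birth-death chains asks for monotone rates.
The Moran rates are not monotone and they vanish at the boundary.

Section~\ref{sec:nogo} shows that a change of unknown is unavoidable.
Section~\ref{sec:dual} studies the map $T$ and Section~\ref{sec:metric} collects the metric tools.
The main theorem is proved in Section~\ref{sec:main}.
Section~\ref{sec:Moran} deals with the Moran process and Section~\ref{sec:many} with more than two alleles.

\section{The law itself is not a gradient flow}\label{sec:nogo}

Until the end of Section~\ref{sec:Moran} we write $\bar E=[0,1]$ and work in the generality of \cite{CM}.
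\begin{ass}
The functions $\theta,U$ belong to $C^\infty(\bar E)$, and $\theta$ is positive in $(0,1)$ with simple zeros at $0$ and $1$.
\end{ass}
A \emph{weak solution} for an operator $\LL$ is a narrowly continuous curve of probability measures such that
\[
\int f\,\rd p_t-\int f\,\rd p_0=\int_0^t\!\!\int \LL f\,\rd p_s\,\rd s
\]
for every $f$ that is smooth on the closed state space.
Equation \eqref{eq:K} corresponds to $\LL f=\theta(f''-U'f')$.
It has a unique weak solution for each $p_0\in\PP(\bar E)$, and if $p_0((0,1))>0$ then $t\mapsto p_t(\{0\})$ is strictly increasing \cite{CS}, \cite[Section 3]{CM}.

The Shahshahani arclength $y(x)=\int_0^x\theta^{-1/2}$ identifies $\bar E$ with a compact interval $[0,\ell]$, and $\partial_y=\sqrt\theta\,\partial_x$.
We denote by $\W$ the quadratic Wasserstein distance in the variable $y$.
It metrizes narrow convergence.
By \cite[Section 4.2]{CM}, a curve belongs to $AC^2$ if and only if it solves $\partial_tp+\partial_x(pv)=0$, tested against $C^1(\bar E)$, with
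\begin{equation}\label{eq:BB}
\iint \frac{v^2}{\theta}\,\rd p_t\,\rd t<\infty ,
\end{equation}
where $v=0$ on the boundary.
The least value of this integral is $\int|p'|^2\rd t$, with $|p'|$ the metric speed.

It is observed in \cite{CM} that the natural entropy of $p$ cannot drive \eqref{eq:K}.
In fact no functional can.

\begin{prop}\label{prop:nogo}
If $p$ solves \eqref{eq:K} and $p_t(\{0\})>p_s(\{0\})$ for some $s<t$, then $p$ is not an $AC^2$ curve on $[s,t]$ for the distance $\W$.
\end{prop}
Curves of maximal slope, $\EVI$ solutions and minimizing movements of finite energy are all locally $AC^2$ on the bounded space $(\PP(\bar E),\W)$.
A solution that is not already fixated is therefore none of these.
\begin{proof}
Let $\xi=\log(x+\eps)$ and
\[
X_\eps=\int\xi\,\rd(p_s-p_t),\qquad Y_\eps=\int_s^t\!\!\int\theta\,\xi'^2\,\rd p_r\,\rd r .
\]
We have $\LL\xi=-\theta\xi'^2-\theta U'/(x+\eps)$, and the last term is bounded uniformly in $\eps$.
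Hence $X_\eps=Y_\eps+O(1)$.
By dominated convergence $X_\eps/\log(1/\eps)\to p_t(\{0\})-p_s(\{0\})>0$, so $X_\eps\to\infty$.
If $p$ were $AC^2$, the continuity equation and the Cauchy-Schwarz inequality would give $X_\eps^2\le Y_\eps\int_s^t|p'|^2$, which is impossible for small $\eps$.
\end{proof}

\section{The Kimura process and its dual}\label{sec:dual}

Let $\pi=F'(x)\rd x$ and
\[
\G\varphi=e^{-U}\big(\theta e^U\varphi'\big)' .
\]
This operator is symmetric in $L^2(\pi)$.
Since $\LL F=0$, the Kimura flow preserves each \emph{leaf}
\[
\PP_u=\Big\{p\in\PP(\bar E):\ \int F\,\rd p=u\Big\}.
\]
The leaves $u=0,1$ are single points, and we fix $u\in(0,1)$ from now on.
The map \eqref{eq:T} has a simple meaning.
If $X\sim p$ and $Y\sim\pi$ are independent, the event $\{Y<X\}$ has the same conditional probability $F(X)$ as the fixation of $\mathbb A$, and $Tp$ is the law of $Y$ given this event.

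\begin{lem}\label{lem:dual}
The map $T$ is an affine homeomorphism from $\PP_u$ onto the compact set
\[
\CC_u=\{\sigma\pi\in\PP(\bar E):\ \sigma\text{ is nonincreasing and }\sigma\le 1/u\}.
\]
A curve $p_t$ in $\PP_u$ is a weak solution for $\LL$ if and only if $Tp_t$ is a weak solution for $\G$.
\end{lem}
\begin{proof}
Set $K\varphi(x)=\int_0^x\varphi\,\rd\pi$.
By Fubini's theorem
\[
u\int\varphi\,\rd(Tp)=\int K\varphi\,\rd p,
\]
so $T$ is continuous and takes values in $\CC_u$.
Given $\sigma\pi\in\CC_u$, the formula $p((x,1])=u\sigma(x+)$ for $x\in[0,1)$ defines its unique preimage.
In particular $p(\{0\})=1-u\sigma(0+)$ and $p(\{1\})=u\sigma(1-)$.
As $\PP_u$ is compact, $T$ is a homeomorphism.

Using $F''=U'F'$ and $\theta(0)=0$ we find
\[
\LL K\varphi=\theta F'\varphi'=K\G\varphi .
\]
Every smooth $f$ can be written $f(0)+K\varphi$ with $\varphi$ smooth, so the two weak formulations coincide.
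\end{proof}

We write $\HH(\rho)=\int\sigma\log\sigma\,\rd\pi$ for the entropy of $\rho=\sigma\pi$, with $\HH(\rho)=+\infty$ if $\rho\not\ll\pi$.
For $p,q\in\PP_u$ we define
\begin{equation}\label{eq:structure}
\hW(p,q)=\W(Tp,Tq),\qquad \hH(p)=\HH(Tp).
\end{equation}
By Lemma~\ref{lem:dual}, $\hW$ is a distance that metrizes narrow convergence on $\PP_u$.
The entropy $\hH$ takes values in $[0,\log(1/u)]$.
It is continuous, because narrow convergence implies almost everywhere convergence of tail functions.
It vanishes only at the fixated state
\[
p_\infty=(1-u)\delta_0+u\delta_1 .
\]

\section{Metric setting}\label{sec:metric}

\subsection{Evolution Variational Inequalities}
Let $(\mathsf X,\mathsf d)$ be a compact metric space and $\mathsf E:\mathsf X\to[0,\infty]$ be lower semicontinuous, with local slope $|\partial\mathsf E|$.
A continuous curve $\gamma$ is an $\EVI_\lambda$ solution if
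\begin{equation}\label{eq:EVI}
\tfrac12\mathsf d^2(\gamma_t,z)-\tfrac12\mathsf d^2(\gamma_s,z)+\int_s^t\Big(\tfrac\lambda2\mathsf d^2(\gamma_r,z)+\mathsf E(\gamma_r)\Big)\rd r\le(t-s)\,\mathsf E(z)
\end{equation}
for all $z\in\mathsf X$ and $0\le s<t$.
We speak of an $\EVI_\lambda$ \emph{flow} when such a solution starts from every point.
We will use three properties of these flows, proved in \cite[Theorems 3.5 and 4.2, Section 5]{MS} without assuming that $\mathsf X$ is geodesic.
\begin{enumerate}
\item[(E1)] Two solutions satisfy $\mathsf d(\gamma_t,\tilde\gamma_t)\le e^{-\lambda t}\mathsf d(\gamma_0,\tilde\gamma_0)$.
\item[(E2)] If $\mathsf E(\gamma_0)<\infty$, then $-\frac{\rd}{\rd t}\mathsf E(\gamma_t)=|\gamma'|^2=|\partial\mathsf E|^2(\gamma_t)$ for a.e.\ $t$, and $\gamma$ is the only curve of maximal slope issued from $\gamma_0$.
\item[(E3)] If $\mathsf E(\gamma_0)<\infty$, the minimizing movement scheme converges to $\gamma$ as the time step vanishes.
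\end{enumerate}
Note that \eqref{eq:EVI} remains true if $\mathsf X$ is replaced by a closed invariant subset.

\subsection{The minimizing movement scheme}
The next lemma follows the standard argument of \cite{JKO} and \cite[Chapters 7 and 8]{Sa}.
We state it in a form that also covers Section~\ref{sec:many}.
Let $M$ be a compact interval, or a closed orthant of a round sphere, and let $\pi\in\PP(M)$ be equivalent to the volume.
Let $\G$ map a dense space of test functions $\varphi\in C^2(M)$ into $C(M)$, with
\begin{equation}\label{eq:ibp}
\int g\,\G\varphi\,\rd\pi=-\int\langle\nabla g,\nabla\varphi\rangle\,\rd\pi\qquad\text{for all Lipschitz }g .
\end{equation}
The data of Section~\ref{sec:dual} fit this description with $M=[0,\ell]$ and test functions $\varphi\in C^\infty(\bar E)$, since $\varphi_{yy}=\theta\varphi''+\theta'\varphi'/2$.
Starting from $\rho^0\in\PP(M)$, the scheme with time step $\tau$ is
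\begin{equation}\label{eq:JKO}
\rho^{n}=\operatorname*{argmin}_{\rho\in\PP(M)}\Big\{\HH(\rho)+\frac1{2\tau}\W^2(\rho,\rho^{n-1})\Big\}.
\end{equation}

\begin{lem}\label{lem:JKO}
The minimizer is unique, and its density with respect to $\pi$ is proportional to $e^{-\chi/\tau}$, where $\chi$ is a Kantorovich potential from $\rho^n$ to $\rho^{n-1}$.
Moreover, for all $0\le m<n$,
\begin{equation}\label{eq:consistency}
\Big|\int\varphi\,\rd(\rho^n-\rho^m)-\tau\!\!\sum_{j=m+1}^n\int\G\varphi\,\rd\rho^j\Big|\le\tfrac12\|\Hess\varphi\|_\infty\,\omega_\tau,
\end{equation}
where $\omega_\tau=\inf_q\{\W^2(q,\rho^0)+2\tau\HH(q)\}$.
\end{lem}
\begin{proof}
Uniqueness comes from the strict convexity of $\HH$ along linear interpolations.
By Kantorovich duality,
\[
\tfrac12\W^2(\rho,\rho^{n-1})=\max_\chi\Big\{\int\chi\,\rd\rho+\int\chi^c\,\rd\rho^{n-1}\Big\},
\]
where $\chi$ ranges over a compact convex set of normalized Lipschitz functions.
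The minimax theorem provides a saddle point $(\rho^n,\chi)$.
Thus $\chi$ is a Kantorovich potential, and $\rho^n$ minimizes $\HH(\rho)+\tau^{-1}\int\chi\,\rd\rho$.
This gives the form of the density.

If $\gamma$ is an optimal plan from $\rho^n$ to $\rho^{n-1}$, then $\nabla\chi(y)=-\exp_y^{-1}z$ for $\gamma$-a.e.\ $(y,z)$.
By \eqref{eq:ibp},
\[
\tau\int\G\varphi\,\rd\rho^n=-\int\langle\nabla\varphi(y),\exp_y^{-1}z\rangle\,\rd\gamma .
\]
By Taylor's formula this differs from $\int\varphi\,\rd(\rho^n-\rho^{n-1})$ by at most $\frac12\|\Hess\varphi\|_\infty\W^2(\rho^n,\rho^{n-1})$.
Finally, minimality gives $\W^2(\rho^1,\rho^0)+2\tau\HH(\rho^1)=\omega_\tau$ and $\sum_{n\ge2}\W^2(\rho^n,\rho^{n-1})\le2\tau\HH(\rho^1)$.
\end{proof}

For a fixed $\pi$ we have $\omega_\tau\to0$, because measures of finite entropy are dense.
By \eqref{eq:consistency} and the Arzel\`a-Ascoli theorem, the piecewise constant interpolants then converge along subsequences, locally uniformly in time, to weak solutions for $\G$.

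\subsection{Displacement convexity}
We return to the interval.
In arclength $\pi=e^{-V}\rd y$, where $V=-U-\frac12\log\theta$ up to a constant.
Since $V_{yy}=\theta V''+\theta'V'/2$, the modulus of convexity of $V$ is
\begin{equation}\label{eq:lambda}
\lambda=\min_{(0,1)}V_{yy}=\min_{(0,1)}\Big\{\frac{\theta'^2}{4\theta}-\frac{\theta''}2-\frac{\theta'U'}2-\theta U''\Big\}.
\end{equation}
The minimum is attained, because the bracket tends to $+\infty$ at both endpoints.
Extended by $+\infty$ outside $(0,\ell)$, the potential $V$ is lower semicontinuous and $\lambda$-convex on $\R$.
By \cite[Section 9.3 and Theorem 11.2.1]{AGS}, $\HH$ is $\lambda$-displacement convex and generates an $\EVI_\lambda$ flow $\mathsf S_t$ on $(\PP(\bar E),\W)$.
By \cite[Theorem 10.4.9]{AGS} its squared slope is the Fisher information $\int\theta\,\sigma'^2/\sigma\,\rd\pi$.

No eigenfunction enters \eqref{eq:lambda}, in contrast with the conditioned modulus of \cite{CM}.
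For $\theta=x(1-x)$ and $U=-sx$ we get $\lambda=\min_{|z|<1}\{(1-z^2)^{-1}+sz/2\}$.
This equals $1$ in the neutral case and is positive for $|s|<3\sqrt3$.

\section{The unconditioned gradient flow}\label{sec:main}

The missing ingredient is that the scheme never leaves the range of $T$.

\begin{lem}\label{lem:monotone}
If $\rho^{n-1}\in\CC_u$ in \eqref{eq:JKO}, then $\rho^n\in\CC_u$.
\end{lem}
\begin{proof}
We work in the variable $y$.
Let $\sigma,\bar\sigma$ be the densities of $\rho^n,\rho^{n-1}$ with respect to $\pi$, and let $\Phi,\bar\Phi$ be their distribution functions.
By Lemma~\ref{lem:JKO}, $\sigma$ is positive and Lipschitz.
Since $\bar\sigma$ is nonincreasing, $\bar\Phi$ is strictly increasing on the support of $\rho^{n-1}$, which is an interval containing $0$.
The optimal map $R=\bar\Phi^{-1}\circ\Phi$ is thus continuous, with $R(0)=0$ and $R(\ell)\le\ell$, and
\[
\tau\,\partial_y\log\sigma=R(y)-y .
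\]
Suppose that the open set $\{R(y)>y\}$ has a connected component $(y_1,y_2)$.
Then $\Phi=\bar\Phi\circ R$ equals $\bar\Phi$ at $y_1$ and $y_2$, and exceeds $\bar\Phi$ in between.
On the other hand, seen as functions of the variable $F$, $\Phi$ and $\bar\Phi$ have derivatives $\sigma$ and $\bar\sigma$.
On this component $\sigma$ increases, so $\Phi$ is convex, while $\bar\Phi$ is concave.
This forces $\Phi\le\bar\Phi$, a contradiction.

Therefore $R(y)\le y$ everywhere.
It follows that $\sigma$ is nonincreasing and that $\Phi\le\bar\Phi$, whence $\sigma(0)\le\bar\sigma(0+)\le1/u$.
\end{proof}

\begin{theo}\label{theo:main}
Let $\lambda$ be given by \eqref{eq:lambda}, and let $p_t$ be the solution of the Kimura equation \eqref{eq:K} with an arbitrary initial datum $p_0\in\PP_u$.
\begin{enumerate}
\item
We have $Tp_t=\mathsf S_tTp_0$.
The Kimura semigroup is the $\EVI_\lambda$ flow of $\hH$ on $(\PP_u,\hW)$.
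\item
The scheme
\[
p^n=\operatorname*{argmin}_{p\in\PP_u}\Big\{\hH(p)+\frac1{2\tau}\hW^2(p,p^{n-1})\Big\},\qquad p^0=p_0,
\]
is uniquely solvable and converges to $p_t$, locally uniformly in time.
\item
The solution is the unique curve of maximal slope of $\hH$ issued from $p_0$.
Writing $\mathring p_t$ for its interior density, for a.e.\ $t$
\[
-\frac{\rd}{\rd t}\hH(p_t)=|p'|^2_{\hW}=|\partial\hH|^2(p_t)=\frac1u\int_0^1\frac{\theta(x)\,\mathring p_t(x)^2}{p_t((x,1])}\,\pi(\rd x).
\]
\item
Any two solutions in $\PP_u$ satisfy $\hW(p_t,q_t)\le e^{-\lambda t}\,\hW(p_0,q_0)$.
\item
There is $c>0$ depending only on $\theta,U$, with $c=\lambda$ if $\lambda>0$, such that
\[
\hH(p_t)\le e^{-2ct}\hH(p_0),\qquad
\int_0^1\big|p_t((x,1])-u\big|\,\pi(\rd x)\le u\sqrt{2\log(1/u)}\;e^{-ct}.
\]
\end{enumerate}
\end{theo}
The picture is now the usual one for Fokker-Planck equations.
The many stationary states of \eqref{eq:K} lie on different leaves, each leaf contains exactly one of them, and fixation is relaxation to the minimizer of the entropy.
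The flux into the boundary, which makes the action infinite in Proposition~\ref{prop:nogo}, only changes the boundary values of a bounded density.
Atoms are created by the scheme itself, since $p^n(\{1\})=u\sigma(1-)>0$ from the first step on.
Convexity is meant along geodesics of the ambient space $\PP(\bar E)$, and we do not claim that these stay in $\CC_u$.

\begin{proof}
Run the scheme \eqref{eq:JKO} from $\rho^0=Tp_0$.
By Lemma~\ref{lem:monotone} all iterates lie in $\CC_u$.
They are therefore also the unique minimizers within $\CC_u$, which means that $\rho^n=Tp^n$.
By (E3) they converge to $\mathsf S_tTp_0$.
This curve lies in the closed set $\CC_u$, and it is a weak solution for $\G$ by Lemma~\ref{lem:JKO}.
By Lemma~\ref{lem:dual} its preimage under $T$ is a weak solution of \eqref{eq:K}, and so it equals $p_t$.
Restricting \eqref{eq:EVI} to test points in $\CC_u$ completes the proof of items 1 and 2.

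Item 4 is (E1).
Item 3 is (E2), applied both in $\PP_u$ and in $\PP(\bar E)$, together with the formula for the slope of $\HH$.

If $\lambda>0$, displacement convexity gives the logarithmic Sobolev inequality $2c\,\HH\le|\partial\HH|^2$ with $c=\lambda$ \cite[Lemma 2.4.13]{AGS}.
This applies to $\theta=x(1-x)$, $U=0$.
In general $\theta$ is comparable to $x(1-x)$ and $\pi$ to the Lebesgue measure, so the inequality holds with some $c>0$ by the Holley-Stroock perturbation lemma \cite{HS}.
Item 5 follows from item 3 and the Gr\"onwall and Pinsker inequalities.
\end{proof}

\section{From Moran to Kimura}\label{sec:Moran}

\subsection{The discrete structure}
Consider the chain on $\{0,\dots,N\}$ that jumps from $k$ to $k+1$ at rate $B_k$ and to $k-1$ at rate $D_k$.
We identify the state $k$ with the point $k/N$ and always take $N$ large.
\begin{ass}\label{ass:weak}
The rates are
\[
B_k=N^2\theta(\tfrac kN)\big(1+\tfrac1N\beta^+_N(\tfrac kN)\big),\qquad
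D_k=N^2\theta(\tfrac kN)\big(1+\tfrac1N\beta^-_N(\tfrac kN)\big),
\]
where $\beta_N^\pm\to\beta^\pm$ in $C^1(\bar E)$ and $\beta^--\beta^+=U'$.
\end{ass}
The Moran process under weak selection considered in \cite{CMRS} is the case $\theta=x(1-x)$, $\beta_N^+=-(1-x)U'$, $\beta^-_N=xU'$.

Let $F^N_k$ be the probability of absorption at $N$ starting from $k$, and set $\pi^N_j=F^N_{j+1}-F^N_j$ for $0\le j\le N-1$.
We place the index $j$ at the point $x_j=(j+\frac12)/N$.
The function $F^N$ is harmonic, which reads
\[
c_k\coloneqq\pi^N_{k-1}D_k=\pi^N_kB_k,\qquad 1\le k\le N-1 .
\]
Taking logarithms and summing shows that $N\pi^N_j/F'(x_j)\to1$ uniformly in $j$.

On the invariant leaf $\PP^N_u=\{p:\sum_kF_k^Np_k=u\}$ we define $T_Np=\sigma\pi^N$, with $\sigma_j=u^{-1}\sum_{k>j}p_k$.
This map is injective.
Summing the forward equations of the chain gives
\[
\dot\sigma_j=(\G_N\sigma)_j\coloneqq D_{j+1}(\sigma_{j+1}-\sigma_j)+B_j(\sigma_{j-1}-\sigma_j).
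\]
Since $B_0=D_N=0$, the operator $\G_N$ generates an irreducible chain on $\{0,\dots,N-1\}$, reversible with respect to $\pi^N$.

Let $\HH_N$ be the entropy relative to $\pi^N$, and let $\Lambda(a,b)=(a-b)/(\log a-\log b)$.
The distance of Maas \cite{Ma}, \cite[Section 2]{EM} is
\[
\W_N^2(\mu,\mu^*)=\inf\int_0^1\sum_{k=1}^{N-1}\frac{J_k^2}{c_k\Lambda(\sigma_{k-1},\sigma_k)}\,\rd t .
\]
The infimum is taken over curves $\mu(t)=\sigma(t)\pi^N$ from $\mu$ to $\mu^*$ with $\dot\mu_j=J_j-J_{j+1}$ and $J_0=J_N=0$.
The action is jointly convex in the curve and the flux, so $\W_N^2$ is jointly convex.
As in \eqref{eq:structure}, we put $\hW_N(p,q)=\W_N(T_Np,T_Nq)$ and $\hH_N(p)=\HH_N(T_Np)$.

Let $\lambda_N$ be the optimal modulus of geodesic convexity of $\HH_N$, also called the entropic Ricci curvature.
For $\sigma>0$ and a function $\psi$, write
\[
\Lambda_k=\Lambda(\sigma_{k-1},\sigma_k),\qquad g_k=\psi_k-\psi_{k-1},\qquad\nu_k=c_k\Lambda_kg_k^2,
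\]
and
\begin{equation}\label{eq:Hess}
\mathcal B=\sum_{k=1}^{N-1}c_k\Big[\tfrac12\big(\partial_1\Lambda_k\,(\G_N\sigma)_{k-1}+\partial_2\Lambda_k\,(\G_N\sigma)_k\big)g_k^2-\Lambda_kg_k\big((\G_N\psi)_k-(\G_N\psi)_{k-1}\big)\Big].
\end{equation}
By \cite[Theorem 4.5]{EM}, $\lambda_N$ is the best constant in the inequality $\mathcal B\ge\lambda_N\sum_k\nu_k$, and the semigroup of $\G_N$ is the $\EVI_{\lambda_N}$ flow of $\HH_N$.

\subsection{Convergence of the distances}

\begin{prop}\label{prop:GH}
As $N\to\infty$, $\sup_{\mu,\mu^*}|\W_N(\mu,\mu^*)-\W(\mu,\mu^*)|\to0$.
\end{prop}
\begin{proof}
By homogeneity and monotonicity of $\Lambda$, uniformly in $k$ and $\mu$,
\begin{equation}\label{eq:weight}
c_k\Lambda_k=\Lambda(D_k\mu_{k-1},B_k\mu_k)=(1+o(1))\,N^2\theta(\tfrac kN)\,\Lambda(\mu_{k-1},\mu_k).
\end{equation}
By compactness it is enough to prove that $\W_N(\mu^N,\mu^{*N})\to\W(\mu,\mu^*)$ whenever $\mu^N\to\mu$ and $\mu^{*N}\to\mu^*$ narrowly.

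\emph{Step 1: a rough bound.}
Since $\int_0^1\Lambda(1-s,s)^{-1/2}\rd s<\infty$, moving a unit mass across the edge $k$ gives
\[
\W_N(\delta_{x_{k-1}},\delta_{x_k})\le \frac C{N\sqrt{\theta(k/N)}}\le C\,\big(y(x_k)-y(x_{k-1})\big).
\]
By the triangle inequality and the convexity of $\W_N^2$, we obtain $\W_N\le C\,\W$.

\emph{Step 2: upper bound.}
Take a geodesic from $\mu$ to $\mu^*$, together with its flux.
In the variable $y$, contract it slightly towards the midpoint $\ell/2$ and convolve it with a narrow smooth bump.
Then mix it with a small constant multiple of the measure $\rd x$.
None of these operations increases the action, and the endpoints move by at most a prescribed $\eta>0$.
We obtain a continuous density $r(t,x)$, bounded below, and a continuous flux $J(t,x)$, compactly supported in $0<x<1$, such that
\[
\partial_tr+\partial_xJ=0,\qquad\iint\frac{J^2}{\theta r}\,\rd x\,\rd t\le\W^2(\mu,\mu^*).
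\]
The pair $\mu_j(t)=\int_{j/N}^{(j+1)/N}r\,\rd x$, $J_k(t)=J(t,k/N)$ solves the discrete continuity equation.
By \eqref{eq:weight} its action converges to $\iint J^2/(\theta r)$.
Correcting the endpoints by Step 1 gives $\limsup\W_N(\mu^N,\mu^{*N})\le\W(\mu,\mu^*)+C\eta$.

\emph{Step 3: lower bound.}
Take almost optimal discrete curves and define two measures on $[0,1]\times\bar E$,
\[
\mathfrak j^N=\rd t\otimes\sum_k\frac{J_k}N\,\delta_{k/N},\qquad
\mathfrak m^N=\rd t\otimes\sum_k\theta(\tfrac kN)\Lambda(\mu_{k-1},\mu_k)\,\delta_{k/N}.
\]
The action equals $(1+o(1))\int|\rd\mathfrak j^N/\rd\mathfrak m^N|^2\rd\mathfrak m^N$, and it is bounded by Step 1.
By the Cauchy-Schwarz inequality, $\mathfrak j^N$ has bounded total variation and the curves are narrowly equicontinuous.
Along a subsequence, the curves converge to a curve $\rho_t$ from $\mu$ to $\mu^*$, and $\mathfrak j^N\to\mathfrak j$, $\mathfrak m^N\to\mathfrak m$.
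The pair $(\rho,\mathfrak j)$ solves the continuity equation.
Since $\Lambda$ is below the arithmetic mean, $\mathfrak m\le\theta\,\rho_t\,\rd t$.
By lower semicontinuity of the action, $\mathfrak j=v\rho_t\,\rd t$ with $v=0$ on the boundary and $\iint v^2/\theta\,\rd\rho_t\rd t\le\liminf\W_N^2(\mu^N,\mu^{*N})$.
We conclude by the characterization \eqref{eq:BB}.
\end{proof}

\subsection{Convergence of the convexity}
We first write $\mathcal B$ in terms of squares, using the representation
\[
\frac1{\Lambda(a,b)}=\int_0^1\frac{\rd s}{(1-s)a+sb}.
\]
This step was suggested by the convexity arguments used for quantum Markov semigroups in \cite{CaM}.
Let $v_k=\sqrt{c_k}\,g_k$ and $r_k=\sigma_k/\sigma_{k-1}$, and introduce the following functions of $s\in[0,1]$:
\[
m_k=(1-s)\sigma_{k-1}+s\sigma_k,\qquad f_k=(1-s)\sigma_{k-1}+s\sigma_{k+1},\qquad w_k=\frac{\Lambda_kv_k}{m_k}.
\]
In this subsection all unlabelled integrals are taken in $s$ over $[0,1]$.

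\begin{lem}\label{lem:Bochner}
Let $\kappa_k=\frac12(B_k-B_{k-1}+D_k-D_{k+1})$ and $\gamma_k=\sqrt{D_kB_{k+1}}-\sqrt{B_kD_{k+1}}$.
Then
\[
2\mathcal B=2\sum_{k=1}^{N-1}\kappa_k\nu_k+\sum_{k=1}^{N-2}Q_k+B_1\Lambda(1/r_1,1)\,\nu_1+D_{N-1}\Lambda(1,r_{N-1})\,\nu_{N-1},
\]
where $Q_k=\Sigma_k+2\gamma_k\int\sigma_kw_kw_{k+1}$ and
\[
\Sigma_k=\int\Big[f_k\big(\sqrt{D_{k+1}}\,w_k-\sqrt{B_k}\,w_{k+1}\big)^2+\sigma_k\big(\sqrt{D_k}\,w_k-\sqrt{B_{k+1}}\,w_{k+1}\big)^2\Big].
\]
\end{lem}
\begin{proof}
The representation of $1/\Lambda$ and the identity $\sigma_k+f_k=m_k+m_{k+1}$ give
\begin{gather*}
\nu_k=\int m_kw_k^2,\qquad
(a\,\partial_1\Lambda_k+b\,\partial_2\Lambda_k)\,v_k^2=\int\big((1-s)a+sb\big)w_k^2,\\
(\Lambda_k+\Lambda_{k+1})\,v_kv_{k+1}=\int(\sigma_k+f_k)\,w_kw_{k+1}.
\end{gather*}
The first part of \eqref{eq:Hess} is therefore
\[
\frac12\sum_k\int\Big[D_k(\sigma_k-m_k)+D_{k+1}(f_k-m_k)+B_{k-1}(f_{k-1}-m_k)+B_k(\sigma_{k-1}-m_k)\Big]w_k^2,
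\]
where the terms containing $B_0$ or $D_N$ are absent.
Since $c_kD_{k+1}=c_{k+1}B_k$, the second part is
\[
\sum_k(B_k+D_k)\nu_k-\sum_k\sqrt{B_kD_{k+1}}\int(\sigma_k+f_k)\,w_kw_{k+1}.
\]
Add the two parts and complete the squares.
The two terms left over in $2\mathcal B$ are $B_1\sigma_0\int w_1^2$ and $D_{N-1}\sigma_{N-1}\int w_{N-1}^2$.
They take the stated form because $\int m_k^{-2}=1/(\sigma_{k-1}\sigma_k)$.
\end{proof}

Assumption~\ref{ass:weak} gives $\kappa_k=\kappa(k/N)+o(1)$ and $\gamma_k=\gamma(k/N)+o(1)$ uniformly in $k$, where
\[
\kappa=-\tfrac12\theta''-\tfrac12(\theta U')',\qquad\gamma=-\tfrac12\theta U'',\qquad\text{so that}\qquad\kappa+\gamma+\frac{\theta'^2}{4\theta}=V_{yy}.
\]
The term $\theta'^2/(4\theta)$ has to come from the squares $\Sigma_k$, and they produce it only where $\sigma$ is nearly constant at the scale of the lattice.
Elsewhere we borrow from the neighbouring edge, through a term that cancels after summation.

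\begin{lem}\label{lem:pair}
Fix $\eta>0$ and let $\delta=\lambda-\kappa-\eta\in C(\bar E)$.
There exist $\eps>0$ and $H>\max|\delta|$ such that, with $h(r)=H\max\{-1,\min\{1,\eps^{-1}\log r\}\}$,
\begin{equation}\label{eq:pair}
Q_k\ge\big(\delta(\tfrac kN)+h(r_k)\big)\nu_k+\big(\delta(\tfrac kN)-h(r_{k+1})\big)\nu_{k+1}
\end{equation}
for all large $N$, all $1\le k\le N-2$, all $\sigma>0$ and all $v_k,v_{k+1}\ge0$.
\end{lem}
\begin{proof}
We drop the index $k$ and use a prime for the index $k+1$.
By homogeneity we may assume $\sigma_k=1$ and $\nu+\nu'=1$.
Then
\[
m=(1-s)/r+s,\qquad m'=1-s+sr',\qquad 1+f=m+m'.
\]

\emph{Step 1: rough bounds.}
The four rates appearing in $\Sigma$ are comparable to each other and are at least $N/C$.
Hence, for some constant $C_1$,
\begin{equation}\label{eq:compare}
\int(m+m')\big[(w-C_1w')_+^2+(w'-C_1w)_+^2\big]\le C\,\Sigma/N .
\end{equation}
It follows that $I\coloneqq\int(m+m')(w^2+w'^2)\le C(1+\Sigma/N)$.
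As $\gamma_k$ is bounded, there is a constant $C_0>0$ such that, for large $N$,
\begin{equation}\label{eq:rough}
Q\ge\tfrac12\Sigma-C_0 .
\end{equation}

\emph{Step 2: choice of $h$.}
For $\varrho\in(0,\infty)$, let $f_\varrho,w_\varrho$ be the functions $f,w$ obtained when $r=r'=\varrho$ and $v=v'$.
Set
\[
\Psi(x,\varrho)=\int\Big(2\gamma(x)+\frac{\theta'(x)^2}{\theta(x)}\,\frac{f_\varrho}{1+f_\varrho}\Big)w_\varrho^2 .
\]
This is a continuous function from $\bar E\times(0,\infty)$ to $(-\infty,+\infty]$.
Since $f_1=1$ and $w_1^2=\frac12$, we have $\Psi(\cdot,1)=\gamma+\theta'^2/(4\theta)\ge\delta+\eta$.
Choose $\eps$ so that $\Psi>\delta$ whenever $|\log\varrho|\le\eps$, and then choose
\[
H=\frac{C_0+\max|\delta|+1}{\tanh(\eps/2)} .
\]

Suppose that \eqref{eq:pair} fails along a sequence $N\to\infty$.
We may assume that $k/N\to x$, that $(r,r')\to(\varrho,\varrho')\in[0,\infty]^2$, and that $\nu$ converges.
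By \eqref{eq:rough}, $\Sigma$ and $I$ are bounded, and the left-hand side of \eqref{eq:compare} tends to $0$.

\emph{Step 3: infinite or vanishing ratios.}
We claim the following.
\begin{enumerate}
\item[(a)] If $\varrho=\infty$, or if $\varrho=0<\varrho'$, then $\nu\to0$.
\item[(b)] If $0<\varrho<\infty$, then $\nu\le C\nu'+o(1)$.
\end{enumerate}
Recall that $mw^2=\nu\Lambda/m$ with $\Lambda=\Lambda(1/r,1)$, and fix $a\in(0,\frac12)$.

If $\varrho=\infty$, then $\int_a^1mw^2\le\Lambda\log(1/a)\to0$.
On $[0,a]$ we have $m\le2(a+1/r)m'$, so $\int_0^amw^2\le2(a+1/r)I$.
As $a$ is arbitrary, $\nu\to0$.

If $\varrho=0<\varrho'$, then $\int_0^{1-a}mw^2\le r\Lambda\log(1/a)\to0$.
For $\tilde s\le\frac12\le s$ we have $m(s)\le m(\tilde s)$, and $w'(s)\le Cw'(\tilde s)$ because $r'$ is bounded below.
Using \eqref{eq:compare},
\[
\int_{1-a}^1mw^2\le C\int_{1-a}^1mw'^2+o(1)\le CaI+o(1),
\]
and again $\nu\to0$.

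In case (b) we have $\nu\le C\int_0^{1/2}mw^2$, and $m\le Cm'$ on $[0,\frac12]$.
The claim then follows from \eqref{eq:compare}.

The same statements hold after the reflection $(r,r',\nu,\nu',s)\mapsto(1/r',1/r,\nu',\nu,1-s)$.
Together they contradict $\nu+\nu'=1$, unless $(\varrho,\varrho')$ is $(\infty,\infty)$, is $(0,0)$, or belongs to $(0,\infty)^2$.
In the first case $\nu\to0$ and in the second $\nu'\to0$.
In both, the right-hand side of \eqref{eq:pair} tends to $\delta(x)-H<-C_0$, so \eqref{eq:pair} holds by \eqref{eq:rough}.

\emph{Step 4: finite positive ratios.}
By (b) and its reflection, $\nu$ and $\nu'$ stay away from $0$.
Thus $w$ and $w'$ converge uniformly to positive functions.
Minimizing the integrand of $\Sigma$ with respect to $w$ gives
\[
\Sigma\ge\frac{\big(\sqrt{B_{k+1}D_{k+1}}-\sqrt{B_kD_k}\big)^2}{\max\{D_k,D_{k+1}\}}\int\frac{f}{1+f}\,w'^2 ,
\]
and the prefactor tends to $\theta'(x)^2/\theta(x)$.
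Since $\Sigma$ is bounded, $x$ is an interior point.
All four rates are then equivalent to $N^2\theta(x)$, and the bound on $\Sigma$ forces $w=w'$ in the limit.
This means that $m'/m$ is constant in the limit, so $\varrho=\varrho'$, $v=v'$ and $\nu=1/(1+\varrho)$.
Consequently
\[
\liminf Q\ge\max\{\Psi(x,\varrho),-C_0\},
\]
while the right-hand side of \eqref{eq:pair} tends to $\delta(x)-h(\varrho)\tanh(\frac12\log\varrho)$.
This limit is smaller than $\Psi(x,\varrho)$ if $|\log\varrho|\le\eps$, and smaller than $-C_0$ otherwise.
We have reached a contradiction.
\end{proof}

\begin{prop}\label{prop:curv}
As $N\to\infty$, $\lambda_N\to\lambda$.
\end{prop}
\begin{proof}
Replacing each $v_k$ by $|v_k|$ does not increase $\mathcal B$, so Lemma~\ref{lem:pair} applies.
For large $N$ we also have
\[
B_1\Lambda(1/r_1,1)\ge\delta(0)-h(r_1).
\]
Indeed the right-hand side is negative if $\log r_1\ge\eps$, and otherwise the left-hand side is at least $e^{-\eps}B_1\to\infty$.
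In the same way $D_{N-1}\Lambda(1,r_{N-1})\ge\delta(1)+h(r_{N-1})$.
We insert these bounds and \eqref{eq:pair} in Lemma~\ref{lem:Bochner}.
All terms containing $h$ cancel, and $\mathcal B\ge(\lambda-\eta-o(1))\sum_k\nu_k$.
Hence $\liminf\lambda_N\ge\lambda$.

Conversely, sample at the points $x_j$ a smooth $\sigma>0$ and a smooth $\psi$ whose derivative has compact support in $(0,1)$.
Taylor expansion and an integration by parts give
\[
\sum_k\nu_k\to\int\psi_y^2\,\sigma\,\rd\pi,\qquad
\mathcal B\to\int\Big(\tfrac12\psi_y^2\,\G\sigma-\sigma\psi_y(\G\psi)_y\Big)\rd\pi=\int\big(\psi_{yy}^2+V_{yy}\psi_y^2\big)\sigma\,\rd\pi .
\]
Taking $\psi_y=1$ near a minimum point of $V_{yy}$, and letting $\sigma$ concentrate there, gives $\limsup\lambda_N\le\lambda$.
\end{proof}

\subsection{Convergence of the gradient flows}

\begin{theo}\label{theo:Moran}
Under Assumption~\ref{ass:weak}, the absorbing Moran dynamics is the $\EVI_{\lambda_N}$ flow of $\hH_N$ on $(\PP^N_u,\hW_N)$.
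As $N\to\infty$:
\begin{enumerate}
\item
$\lambda_N\to\lambda$.
\item
The spaces $(\PP^N_u,\hW_N)$ converge to $(\PP_u,\hW)$ in the Gromov-Hausdorff sense.
More precisely, $\PP_u$ is the set of narrow limits of sequences $p^N\in\PP^N_u$, and if $p^N\to p$ and $q^N\to q$ then
\[
\hW_N(p^N,q^N)\to\hW(p,q),\qquad\hH_N(p^N)\to\hH(p).
\]
\item
If $p_0^N\to p_0$, the Moran laws $p^N_t$ converge to the Kimura solution $p_t$ locally uniformly in time.
For every $t$, each term of the energy identity
\[
\hH_N(p_t^N)+\frac12\int_0^t|(p^N)'|^2\,\rd s+\frac12\int_0^t|\partial\hH_N|^2(p_s^N)\,\rd s=\hH_N(p^N_0)
\]
converges to its continuous counterpart.
\end{enumerate}
\end{theo}
Item 3 is the conclusion sought in the evolutionary $\Gamma$-convergence of \cite{SS}.
Its proof uses only the variational structures.
\begin{proof}
The $\EVI_{\lambda_N}$ for $\G_N$ restricts to the invariant set $T_N\PP_u^N$, and item 1 is Proposition~\ref{prop:curv}.

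Since $F^N\to F$ uniformly, limits of elements of $\PP^N_u$ belong to $\PP_u$.
Conversely, any $p\in\PP_u$ can be discretized, and then moved onto $\PP_u^N$ by mixing it with a vanishing proportion of $\delta_0$ or $\delta_1$.
If $p^N\to p$, the densities of $T_Np^N$, seen as step functions, are bounded by $1/u$ and converge almost everywhere to the density of $Tp$.
Thus $T_Np^N\to Tp$ and the entropies converge.
Proposition~\ref{prop:GH} gives the convergence of the distances, and Gromov-Hausdorff convergence follows by compactness.

By (E2) we have $\hW_N^2(p^N_s,p^N_t)\le|t-s|\log(1/u)$, so the curves converge locally uniformly along subsequences.
Items 1 and 2 allow us to pass to the limit in \eqref{eq:EVI}.
Every limit is thus an $\EVI_\lambda$ solution, and it equals $p_t$ by Theorem~\ref{theo:main} and (E1).
Finally, by (E2), both integrals in the energy identity are equal to $\hH_N(p_0^N)-\hH_N(p_t^N)$, which converges to $\hH(p_0)-\hH(p_t)$.
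\end{proof}

\section{More than two alleles}\label{sec:many}

Let $\Delta=\{x\in[0,1]^d:\sum_ix_i=1\}$, with vertices $e_1,\dots,e_d$.
The map $y_i=2\sqrt{x_i}$ identifies the Shahshahani geometry of $\Delta$ with that of an orthant of the sphere of radius $2$.
In this geometry $\langle\nabla f,\nabla g\rangle=\sum_{i,j}x_i(\delta_{ij}-x_j)\partial_if\partial_jg$, and $\W$ now denotes the corresponding Wasserstein distance.
For $a\in[0,\infty)^d$ with sum $|a|$, and for $U\in C^\infty(\Delta)$, let
\[
\LL_{a,U}f=\sum_{i,j}x_i(\delta_{ij}-x_j)\partial^2_{ij}f+\sum_i(a_i-|a|x_i)\partial_if-\langle\nabla U,\nabla f\rangle .
\]
The Kimura equation corresponds to $a=0$, and its solutions charge faces of all dimensions.
Weak solutions for $\LL_{a,U}$ exist and are unique \cite[Theorem 8.2.8 and Section 4.9]{EK}.
Proposition~\ref{prop:nogo} remains true, with the same proof, for each face $\{x_i=0\}$.
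If all $a_i$ are positive, $\LL_{a,U}$ satisfies \eqref{eq:ibp} with Wright's distribution
\[
\pi_{a,U}\propto e^{-U}\prod_ix_i^{a_i-1}\,\rd x .
\]

\subsection{The neutral case}
Let $U=0$ and $a=(\frac2d,\dots,\frac2d)$.
Let $Z$ be a random vector with the Dirichlet law $\pi_{a,0}$, and let $\HH$ be the entropy relative to this law.
The leaves are now $\PP_u=\{p:\int x\,\rd p=u\}$, for $u$ in the interior of $\Delta$.
For $1\le i\le d$ we define
\[
K_i\varphi(x)=x_i\,\EE\,\varphi\big(x+x_i(Z-e_i)\big),\qquad\int\varphi\,\rd(T_ip)=\frac1{u_i}\int K_i\varphi\,\rd p .
\]
In words, we weight by the probability $x_i$ that allele $i$ wins, and we redistribute its carriers among all alleles in the proportions $Z$.
The idea rests on two classical facts: this weighting gives allele $i$ the mutation rate $2$, and neutral alleles can be split and merged.
For $d=2$ the map $T_1$ is \eqref{eq:T}.
We set
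\[
\hW^2(p,q)=\sum_iu_i\,\W^2(T_ip,T_iq),\qquad\hH(p)=\sum_iu_i\,\HH(T_ip).
\]

\begin{theo}\label{theo:neutral}
For every $d\ge2$, $\hW$ is a distance that metrizes narrow convergence on $\PP_u$.
The entropy $\hH$ is bounded and vanishes only at $\sum_iu_i\delta_{e_i}$.
If $p_t$ solves the neutral Kimura equation, then each $T_ip_t$ is the limit of the scheme \eqref{eq:JKO} started from $T_ip_0$.
If $d\le4$, the neutral Kimura semigroup is the $\EVI_{2/d}$ flow of $\hH$ on $(\PP_u,\hW)$.
\end{theo}
We do not obtain an $\EVI$ for $d\ge5$, where the potential of $\pi_{a,0}$ is no longer semiconvex.
\begin{proof}
\emph{Injectivity and bounds.}
Polynomials on $\Delta$ are restrictions of homogeneous polynomials on $\R^d$.
The operator $x_i^{-1}K_i$ maps a monomial to a positive multiple of itself, plus terms of the same total degree and of higher degree in $x_i$.
It is therefore invertible on polynomials, and $T_ip$ determines the measure $x_ip$.
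Since $p=\sum_ix_ip$, the continuous map $(T_1,\dots,T_d)$ is injective.
It sends $\sum_iu_i\delta_{e_i}$ to $(\pi_{a,0},\dots,\pi_{a,0})$.

For $x_i>0$, the law of $z=x+x_i(Z-e_i)$ has the following density with respect to $\pi_{a,0}$ on its support:
\[
\frac1{x_i}\prod_{j\ne i}\Big(1-\frac{x_j}{z_j}\Big)^{\frac2d-1}\le\frac1{x_i}\prod_{j\neq i}(x_iZ_j)^{\frac2d-1}.
\]
Its entropy is thus at most $C(1+|\log x_i|)$, and $\hH$ is bounded by convexity.

\emph{Intertwining.}
We claim that $\LL_{0,0}K_i=K_i\LL_{a,0}$.
Let $P_a=\sum_j(x_j\partial_j^2+a_j\partial_j)$.
If $\varphi$ is homogeneous of degree $n$, then
\[
\LL_{a,0}\varphi=P_a\varphi-n(n-1+|a|)\varphi\qquad\text{on }\Delta .
\]
Now $K_i\varphi$ has degree $n+1$ and $|a|=2$, so it suffices to check that $P_0K_i\varphi=K_iP_a\varphi$.
Let $\psi(\zeta)=\varphi(x+x_i(\zeta-e_i))$.
Differentiating under the expectation gives
\[
K_iP_a\varphi-P_0K_i\varphi=\EE\Big[x_i^2\sum_{j,k}Z_j(\delta_{jk}-Z_k)\partial^2_{jk}\varphi+x_i\sum_j(a_j-2Z_j)\partial_j\varphi\Big]=\EE\,\LL_{a,0}\psi(Z).
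\]
This vanishes because the law of $Z$ is invariant.
Hence $T_ip_t$ is the unique weak solution for $\LL_{a,0}$, and the scheme converges to it by Lemma~\ref{lem:JKO}.

\emph{Convexity.}
Relative to the volume of the sphere, $\pi_{a,0}$ has the potential $V=-\frac{4-d}d\sum_i\log y_i$.
For a tangent vector $\xi$ we have $\Hess(-\log y_i)(\xi,\xi)=\frac14|\xi|^2+b_i^2$, where $b_i=\xi_i/y_i$.
The numbers $b_i$ have mean zero for the weights $x_i$, so
\[
|\xi|^2=4\sum_ix_ib_i^2\le(\max b-\min b)^2\le2\sum_ib_i^2 .
\]
For $d\le4$ it follows that
\[
\operatorname{Ric}+\Hess V\ge\frac{d-2}4+\frac{4-d}{d}\cdot\frac{d+2}4=\frac2d .
\]
The orthant is geodesically convex, so $\HH$ is $\frac2d$-displacement convex \cite[Chapter 17]{Vi}.
A lower semicontinuous $\lambda$-convex functional on the Wasserstein space of a compact Alexandrov space generates an $\EVI_\lambda$ flow \cite{GO}.
By (E3), the flow issued from $T_ip_0$ is $T_ip_t$.
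We conclude by summing the $d$ inequalities \eqref{eq:EVI} with the weights $u_i$.
\end{proof}

\subsection{Selection}
In Theorems~\ref{theo:main} and~\ref{theo:neutral} a linear transform turns the Kimura dynamics into reversible diffusions.
In particular every moment of $p_t$ can be written, for $t\geq1$, as $\langle g,e^{-(t-1)A}g^*\rangle$ with $A$ a nonnegative self-adjoint operator on a Hilbert space.
This cannot hold for all potentials once $d\ge3$, because the decay rates of the interior and of a face may resonate.

\begin{prop}\label{prop:resonance}
For every $d\ge3$ there exist a smooth potential $U$, a solution $p_t$ of the Kimura equation and constants $b_0$ and $b\ne0$ such that
\[
\int x_1x_2\,\rd p_t=(b_0+bt)\,e^{-2t}.
\]
This function is not of the form $\langle g,e^{-(t-1)A}g^*\rangle$ for $t\ge1$, with $A\ge0$ self-adjoint.
\end{prop}
\begin{proof}
Functions of the latter form extend to bounded holomorphic functions on $\{\operatorname{Re}t>1\}$, and $(b_0+bt)e^{-2t}$ does not.
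For the construction we may assume $d=3$, since faces are invariant.

Let $h=x_1x_2x_3$ and $\LL_2=\LL_{(2,2,2),0}$.
For $U$ compactly supported in the interior, a direct computation gives
\[
\LL_{0,U}\big(e^{U/2}hg\big)=e^{U/2}h\,(\LL_2-6-W)g,\qquad W=\tfrac14|\nabla U|^2-\tfrac12\LL_{0,0}U .
\]
The function $W$ is bounded, and the semigroup of $\LL_2$ has a bounded positive kernel with respect to $h\,\rd x$ at positive times \cite{Gr}.
Hence $-\LL_2+6+W$ has a bounded positive ground state $g$, with eigenvalue
\[
\lambda_0(U)=\inf_{f\in C_c^\infty(\operatorname{int}\Delta)}\frac{\int|\nabla f|^2e^{-U}h^{-1}\rd x}{\int f^2e^{-U}h^{-1}\rd x}.
\]
The process killed on $\partial\Delta$ is symmetric with respect to $e^{-U}h^{-1}\rd x$.
The probability measure $\alpha\propto e^{-U/2}g\,\rd x$ is therefore quasi-stationary: if $p_0=\alpha$, the interior part of $p_t$ is $e^{-\lambda_0(U)t}\alpha$.

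Take $U=-s\chi$, where $\chi\ge0$ is a nonzero smooth bump supported in the interior.
The eigenvalue is continuous in $s$ and equals $6$ at $s=0$.
It tends to $0$ as $s\to\infty$, as one sees by taking $f=1$ on the support of $\chi$.
Choose $s$ so that $\lambda_0(U)=2$, and let $p_0=\alpha$.
Since $\LL_{0,0}(x_1x_2)=-2x_1x_2$ and $\nabla U$ vanishes near the boundary, the moment $\phi(t)=\int x_1x_2\,\rd p_t$ satisfies
\[
\phi'=-2\phi+be^{-2t},\qquad b=-\int\langle\nabla U,\nabla(x_1x_2)\rangle\,\rd\alpha .
\]
This gives the stated formula.

If $b$ were zero, the interior part of $p_t$ would account for all of $\phi(t)$, and $p_t$ would never charge the open edge contained in $\{x_3=0\}$.
By Girsanov's theorem the same would hold for the neutral solution issued from $\alpha$.
But for that solution the moment is $\phi(0)e^{-2t}$, while the interior mass is $O(e^{-6t})$.
Hence $b\ne0$.
\end{proof}

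A weaker variational principle survives in full generality.
It suffices to couple the time step with a vanishing mutation rate.

\begin{theo}\label{theo:general}
Let $d\ge2$, $U\in C^\infty(\Delta)$ and $p_0\in\PP(\Delta)$.
Let $\eps=\eps(\tau)>0$ satisfy $\eps\to0$ and $\tau\log(1/\eps)\to0$ as $\tau\to0$.
Run the scheme \eqref{eq:JKO} from $p_0$, with the entropy taken relative to $\pi_{(\eps,\dots,\eps),U}$.
Then the discrete solutions converge narrowly, locally uniformly in time, to the solution of the Kimura equation.
\end{theo}
By Proposition~\ref{prop:nogo}, the dependence of the entropy on $\tau$ cannot be removed.
\begin{proof}
The normalizing constant of $\pi_{(\eps,\dots,\eps),U}$ is $O(\eps^{1-d})$.
If $q$ has a bounded density with compact support in the interior, then $\HH(q)\le C_q+(d-1)\log(1/\eps)$.
Such measures are dense, so $\omega_\tau\to0$ in Lemma~\ref{lem:JKO}.
Moreover $\LL_{(\eps,\dots,\eps),U}\varphi\to\LL_{0,U}\varphi$ uniformly for every smooth $\varphi$.
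By \eqref{eq:consistency} the interpolants are relatively compact, and every limit is a weak solution for $\LL_{0,U}$ issued from $p_0$.
That solution is unique.
\end{proof}

\end{document}
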